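# Weak CP Violation without a Strong Phase from a Triangle of Branes in Six Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dooling, Easson and Kang proposed that the complex fermion profiles produced by two warped extra dimensions generate the CKM phase. We show that for real couplings their mass matrices are real on every background, and we construct a six-dimensional model in which the phase does come from geometry. One family of Weyl fermions on a sphere with three units of flux gives three generations, and three branes carry real Yukawa couplings. We obtain the Jarlskog invariant in closed form. On the unwarped sphere it is proportional to the sine of the solid angle spanned by the branes. The quark mass determinant is real for every geometry, Kaluza-Klein modes included, so the tree-level strong CP phase vanishes once one sign is fixed. With a free warp factor, every CP-violating set of quark masses and mixings is reproduced exactly. Without warping there are nine parameters and one relation, $R=1$, among the ten observables. The data give $R=0.97\pm0.04$ for the best of four sign choices.

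## 1. Introduction

The quark masses and mixings of the standard model (SM) are encoded in two complex matrices,

$$
\mathcal L_{\rm mass}=-\frac{v}{\sqrt2}\left(\bar u_LY_uu_R+\bar d_LY_dd_R\right)+{\rm h.c.}\tag{1.1}
$$

These enter two CP-odd quantities. The Jarlskog invariant $J$ [1] corresponds to a CKM phase of order one, whereas $\bar\theta=\theta+\arg\det Y_uY_d$ is below about $10^{-10}$. A theory of CP violation should produce the first without the second. Ideally it should also use fewer parameters than the ten it describes.

Dooling, Easson and Kang [2] sought the origin of $J$ in the six-dimensional Dirac algebra. They gave warped bulk fermions real Yukawa couplings, found complex zero-mode equations, and concluded that CP violation must follow. They did not evaluate $J$. The wider idea that a compact space can break CP goes back to [3] and has been developed in [4, 5].

Later work has supplied several ingredients of a realistic model. Flux or a vortex can turn one higher-dimensional family into three [6, 7, 8]. The zero modes then have rank-one Yukawa matrices at each brane, as exploited by Buchmüller, Schweizer and Patel [9]. Imai and Tatsuta [10] noted that branes on a magnetized sphere can accommodate CP violation. On magnetized tori the CKM phase comes from the complex structure [11], but $\bar\theta$ can depend on the same modulus and then vanishes only at special values [12].

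A real determinant can be obtained from Hermitian matrices [13], a possibility raised in six dimensions by Hung and Seco [14]. It can also be obtained from complex scalar vacuum values, combined with twisted wave functions, texture zeros or holomorphy [15, 16]. The most recent six-dimensional construction known to us is that of Kawai and Okada [17]. It imposes Hermiticity as a constraint and fits the ten observables with twelve parameters, three of which are explicit phases.

In the model below no complex parameter or CP-odd scalar vacuum value is introduced, and Hermiticity is derived. The map between geometry and quark observables is solved exactly in both directions. The simplest geometry has nine parameters and gives a sum rule that agrees with the data. To our knowledge this sum rule, the formula for $J$ and the reconstruction of the geometry are new. As in [2, 17], the analysis is at tree level.

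Section 2 describes the background. Section 3 shows why the mechanism of [2] fails and finds our zero modes. Section 4 computes $\bar\theta$ and $J$. Section 5 recovers the geometry from the observables, and Section 6 makes the comparison with experiment.

## 2. Three Branes on a Magnetized Sphere

We consider metrics

$$
ds^2=A^2(y)\,\eta_{\mu\nu}dx^\mu dx^\nu-g_{mn}(y)\,dy^mdy^n ,\tag{2.1}
$$

a class that contains the background of [2]. In our model the internal space is a round sphere, threaded by uniform flux of a gauge field $U(1)_X$:

$$
g=\frac{4r^2\,|dz|^2}{(1+|z|^2)^2},\qquad \frac1{2\pi}\int F_X=3 .\tag{2.2}
$$

For $A=1$ this is the Einstein-Maxwell solution of [6]. We also allow an arbitrary smooth $A>0$, treated as a given background. The scale $1/r$ is far above the weak scale.

The bulk contains a single family of Weyl quarks. The doublet $Q$ has chirality $\Gamma_7=+1$, and the singlets $U,D$ have $\Gamma_7=-1$. All three have $X=1$. The Higgs doublet has $X=0$. The Yukawa interactions live on three tensionless 3-branes at distinct points $z_a$:

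$$
S_Y=-\sum_{a=1}^3\int d^4x\,A^4\left(\lambda^u_a\,\bar Q\tilde HU+\lambda^d_a\,\bar QHD+{\rm h.c.}\right)\Big|_{z=z_a}.\tag{2.3}
$$

There are no flavor indices. Since $S_Y$ vanishes on the background, the branes do not disturb it.

We impose CP on the action. In six dimensions this is charge conjugation combined with the reversal of the three ordinary spatial directions and one internal direction [5]. It makes the six $\lambda$'s real. It also excludes the terms that would give a bare $\theta$, namely $F_X\wedge{\rm tr}\,F_c\wedge F_c$ in the bulk and ${\rm tr}\,F_c\wedge F_c$ on the branes, where $F_c$ is the gluon field strength. The flux changes sign twice and is preserved. CP can therefore be broken only because the background differs from its mirror image.

Local anomalies can be cancelled without introducing a QCD axion. Add leptons, including a singlet neutrino, with the same charge and pattern of chiralities (cf. [18]). Add also a mirror family with $X=0$, which has no zero modes on the sphere. Let $x$ and $\beta$ be the $X$ and hypercharge field strengths divided by $2\pi$, and let $\pm\omega$ be the Chern roots of the weak doublet. The chirality-weighted Chern character of one family is

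$$
{\rm ch}\big(\mathbf 3_{1/6}+\mathbf 1_{-1/2}\big)\,\big(2\cosh\omega-2\cosh\tfrac\beta2\big)=4\omega^2-\beta^2+(\text{8-forms}).
$$

Multiplying by $(e^x-1)\hat A$ gives the anomaly polynomial $\frac12x^2(4\omega^2-\beta^2)$. It factorizes and contains no gluons, so one Green-Schwarz term removes it. These extra fields play no further role.

## 3. Six Dimensional Dirac and Weyl Fermions

Let $\tau^1,\tau^2$ be two anticommuting Pauli matrices and put $\tau=-i\tau^1\tau^2$. We take

$$
\Gamma^\mu=\gamma^\mu\otimes1,\qquad\Gamma^m=i\gamma_5\otimes\tau^m,\qquad\Gamma_7=-\gamma_5\otimes\tau .\tag{3.1}
$$

The substitution $\Psi=A^{-2}\Xi$ removes the warp factor from the spin connection. The action of a fermion with bulk mass $m(y)$ becomes

$$
S=\int d^4x\,d^2y\sqrt g\;\bar\Xi\left(A^{-1}i\gamma^\mu\partial_\mu-\gamma_5\mathcal D-m\right)\Xi ,\tag{3.2}
$$

where $\mathcal D=\tau^mD_m$ is the anti-Hermitian Dirac operator of the internal space. Profiles are normalized with the measure $\sqrt g\,A^{-1}d^2y$.

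We first examine the setting of [2].

**Result 1.** *For Dirac fermions with no gauge background, real masses, real Yukawa couplings and a real Higgs profile $h$, one has $J=0$ on every background (2.1). The boundary conditions are assumed to be invariant under complex conjugation in the real basis below.*

Choose $\tau^1=\sigma_3$ and $\tau^2=\sigma_1$. These matrices are real. So is the spin connection, which multiplies $\tau^1\tau^2$. The zero-mode equations

$$
(\mathcal D-m)f_L=0,\qquad(\mathcal D+m)f_R=0
$$

are therefore real, and their solution spaces have real orthonormal bases. Each entry $\lambda_{ij}\int\sqrt g\,h\,f_{Li}^Tf_{Rj}$ of the Yukawa matrices is real, so $J=0$.

Orbifold reflections that square to one act on the profiles as $\pm\tau^1$ or $\pm\tau^2$, and so satisfy the assumption. The complex profiles of [2] are the components of a real spinor along the eigenvectors $(1,\pm i)$ of $\tau=\sigma_2$. This is why they obey $f_-=f_+^*$. The cancellation can also be seen directly in the notation of [2], where the Yukawa bilinear gives

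$$
i\left(f_{L+}^*f_{R-}-f_{L-}^*f_{R+}\right)=2\,{\rm Im}\,(f_{L+}f_{R+}).
$$

Flux removes this real structure. On the background (2.2) the equation $\mathcal D\chi=0$ has exactly three solutions, all with $\tau=+1$ [8, 10]:

$$
\chi(z)=\frac{p(z)}{1+|z|^2},\qquad p\ \text{a polynomial of degree at most two}.\tag{3.3}
$$

The warp factor affects only their normalization. By (3.1), $\tau=+1$ gives left-handed four-dimensional fields for $Q$, and right-handed ones for $U$ and $D$. We thus obtain three chiral generations, and *the doublets and singlets have the same three profiles*. We denote a common orthonormal basis by $\chi_1,\chi_2,\chi_3$.

## 4. Higgs Zero Mode and Quark Mass Matrices

The Higgs modes are eigenfunctions of the real operator $-A^{-2}\nabla\cdot A^4\nabla+A^2m_H^2$. The lowest one, $h$, is nondegenerate and positive. Define

$$
(w_a)_i=\frac{\chi_i^*(z_a)}{\sqrt{\rho_a}},\qquad \rho_a=\sum_i|\chi_i(z_a)|^2,\qquad u_a=\lambda_a^uh(z_a)\rho_a,\qquad d_a=\lambda_a^dh(z_a)\rho_a .
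$$

The $w_a$ are unit vectors in generation space. Inserting the zero modes in (2.3) gives

$$
Y_u=\sum_au_a\,w_aw_a^\dagger=W\hat uW^\dagger,\qquad Y_d=\sum_ad_a\,w_aw_a^\dagger=W\hat dW^\dagger .\tag{4.1}
$$

Here $W$ has columns $w_a$, and $\hat u,\hat d$ are diagonal. Both Yukawa matrices are Hermitian. The matrix $W$ is invertible, since a nonzero mode (3.3) has at most two zeros on the sphere. Three is the least number of branes that makes all quarks massive.

Up to a change of generation basis, the geometry enters only through the positive Gram matrix

$$
G=W^\dagger W,\qquad G_{aa}=1,\qquad G_{12}G_{23}G_{31}=b\,e^{i\Phi}\quad(b\ge0).\tag{4.2}
$$

The last product is a Bargmann invariant [19]. It is unchanged by rephasing the $w_a$.

**Result 2.** *For every warp factor and all brane positions,*

$$
\det Y_uY_d=(\det G)^2\prod_au_ad_a .\tag{4.3}
$$

*The mass determinant remains real when the Kaluza-Klein modes are included, to all orders in $v$ and for any cutoff on their mass. If all couplings are positive, $\bar\theta=0$ for every $v>0$. If only their product is positive, $\bar\theta=0$ for sufficiently small $v$.*

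Equation (4.3) follows from (4.1). For the rest we use an argument of Vafa-Witten type [20]. Combine the upper component of $Q$ with $U$ into one Dirac spinor, and keep the eigenmodes of $A\mathcal D$ below the cutoff. By (3.2) the full up-type mass matrix is

$$
\mathcal M=A\mathcal D+\mu .
$$

The first term is anti-Hermitian in the norm of Section 3 and anticommutes with $\tau$. The Yukawa term $\mu$ is Hermitian, commutes with $\tau$, and restricts to $vY_u/\sqrt2$ on the zero modes. Hence $\tau\mathcal M\tau=\mathcal M^\dagger$, and $\det\mathcal M$ is real.

Each massive level contributes a block of determinant $m_n^2>0$ at $v=0$. For small $v$ the sign of $\det\mathcal M$ is therefore that of $\det Y_u$.

For positive couplings $\mu\ge0$. Suppose that $(\mathcal M+s)\xi=0$ for some $s\ge0$. The real part of $\xi^\dagger(\mathcal M+s)\xi$ gives $s\xi=\mu\xi=0$, and then $\mathcal D\xi=0$. Since $Y_u>0$, this forces $\xi=0$. Thus $\det(\mathcal M+s)$ is real, never vanishes, and is positive at large $s$. It is therefore positive at $s=0$. The down sector is treated identically.

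The reality argument uses only that $Q,U,D$ share one Dirac operator. It survives deformations of the metric and flux, additional branes, and real bulk Yukawa couplings. Brane kinetic terms multiply $\mathcal M$ by positive matrices and do not change the phase of its determinant.

The weak phase behaves differently. For the signed eigenvalues $y_1,y_2,y_3$ of $Y_u$ or $Y_d$, write $\Pi=(y_1-y_2)(y_2-y_3)(y_3-y_1)$. Put $\Delta_{ab}=u_ad_b-u_bd_a$.

**Result 3.** *For every warp factor,*

$$
J\,\Pi_u\Pi_d=\Delta_{12}\Delta_{23}\Delta_{31}\,\det G\;b\sin\Phi .\tag{4.4}
$$

*For $A=1$, let $\vartheta_{ab}$ be the angular distances between the branes and $\Omega$ the oriented solid angle of their triangle. Then*

$$
\boxed{\,J\,\Pi_u\Pi_d=\tfrac1{32}\,\Delta_{12}\Delta_{23}\Delta_{31}\,\sin^2\vartheta_{12}\,\sin^2\vartheta_{23}\,\sin^2\vartheta_{31}\,\sin\Omega\,}\tag{4.5}
$$

From (4.1) we have $[Y_u,Y_d]=WCW^\dagger$ with $C_{ab}=\Delta_{ab}G_{ab}$. The diagonal of $C$ vanishes, so

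$$
\det C=C_{12}C_{23}C_{31}+C_{21}C_{32}C_{13}=2i\,\Delta_{12}\Delta_{23}\Delta_{31}\,b\sin\Phi .
$$

Jarlskog's identity for Hermitian matrices, $\det[Y_u,Y_d]=2iJ\,\Pi_u\Pi_d$ [1], now gives (4.4).

For $A=1$ the polynomials $1,\sqrt2z,z^2$ are orthogonal and have equal norms. The $w_a$ are then spin-one coherent states,

$$
w_a=\frac{(1,\sqrt2\,\bar z_a,\bar z_a^2)}{1+|z_a|^2},\qquad G_{ab}=(\xi_a^\dagger\xi_b)^2,\qquad\xi_a=\frac{(1,\bar z_a)}{\sqrt{1+|z_a|^2}} .\tag{4.6}
$$

It follows that $|G_{ab}|=\cos^2(\vartheta_{ab}/2)$. The Vandermonde formula gives $\det G=2\prod_{a<b}\sin^2(\vartheta_{ab}/2)$. In terms of the unit vectors $\mathbf n_a=\xi_a^\dagger\boldsymbol\sigma\xi_a$,

$$
(\xi_1^\dagger\xi_2)(\xi_2^\dagger\xi_3)(\xi_3^\dagger\xi_1)=\tfrac14\Big[1+\sum_{a<b}\mathbf n_a\!\cdot\mathbf n_b+i\,\mathbf n_1\!\cdot(\mathbf n_2\times\mathbf n_3)\Big].
$$

By Euler's formula for the area of a spherical triangle, the argument of this number is $\Omega/2$. Hence $\Phi=\Omega$, and (4.5) follows.

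The sign of $J$ reverses with the handedness of the triangle. It vanishes when the branes lie on a great circle, which is when the configuration has a mirror symmetry fixing each brane.

## 5. Recovering the Geometry from the Quark Data

From now on we take $d_a>0$. Suppose we are given nonzero quark masses, distinct within each sector, and a CKM matrix $V$ with $J\ne0$. Choose signs $\epsilon_i$ whose product is $+1$, and set

$$
Y_u={\rm diag}(\epsilon_1y_u,\epsilon_2y_c,\epsilon_3y_t),\qquad Y_d=V\,{\rm diag}(y_d,y_s,y_b)\,V^\dagger .\tag{5.1}
$$

Every pair (4.1) with these observables and positive determinant is unitarily equivalent to one of these four pairs.

Each pair has a decomposition (4.1). To find it, diagonalize

$$
Y_d^{-1/2}Y_uY_d^{-1/2}=\sum_ak_a\,\phi_a\phi_a^\dagger
$$

with orthonormal $\phi_a$, and put $d_a=\phi_a^\dagger Y_d\phi_a$, $u_a=k_ad_a$ and $w_a=Y_d^{1/2}\phi_a/\sqrt{d_a}$. The $u_a$ have the same signs as the eigenvalues of $Y_u$, up to order.

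Since $J\ne0$, equation (4.4) shows that the ratios $d_a/u_a$ are distinct and that $b\sin\Phi\ne0$. Any decomposition (4.1) satisfies

$$
Y_dY_u^{-1}w_a=\frac{d_a}{u_a}\,w_a,\qquad\frac1{u_a}=w_a^\dagger Y_u^{-1}w_a .\tag{5.2}
$$

The decomposition is therefore unique up to relabelling and rephasing. The data and the signs determine the six couplings and $G$. What remains is to decide whether a geometry with this $G$ exists.

**Result 4.** *For any such data and any three distinct brane positions, there are a smooth warp factor and positive couplings that reproduce the six masses and the CKM matrix exactly, with $\bar\theta=0$.*

Take all $\epsilon_i=+1$. A Möbius transformation preserves the space of quadratic polynomials, taken with weight two, and changes the measure by a smooth positive factor. That factor can be absorbed in $A$, so we may assume that the $z_a$ are real and finite. Let $\ell_a$ be the quadratic polynomials with $\ell_a(z_b)=\delta_{ab}$, and define

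$$
\Lambda_{ab}(z)=\frac{\overline{\ell_a(z)}\,\ell_b(z)}{(1+|z|^2)^2},\qquad K[A]=\int\sqrt g\,A^{-1}\Lambda\;d^2y .
$$

If $p_i$ are orthonormal polynomials and $E_{ai}=p_i(z_a)$, then $E^\dagger KE=1$, so $EE^\dagger=K^{-1}$. The Gram matrix of the geometry is thus $K^{-1}$ rescaled to unit diagonal. It suffices to find $A$ and an invertible diagonal matrix $T$ with

$$
K[A]=K_*\equiv T^\dagger G^{-1}T .
$$

We first do this with a weight concentrated at five points, and then show that the weight can be made smooth.

*Five points.* No eigenvector of $G$ has a vanishing component. Indeed, if $Gn=\nu n$ and $n_3=0$, the first and third rows give $G_{12}G_{23}G_{31}=(1-\nu)|G_{23}|^2$. This is real, contrary to $b\sin\Phi\ne0$. It follows that the eigenvalues of $G$ are simple, and we may write

$$
G^{-1}=\kappa\,\mathbb 1+\eta\eta^\dagger+\eta'\eta'^\dagger .
$$

Here $\kappa>0$ is the smallest eigenvalue of $G^{-1}$, with eigenvector $n$, and $\eta,\eta'$ are multiples of the other two eigenvectors.

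Let $e_a$ be the coordinate vectors. No three of $e_1,e_2,e_3,\eta,\eta'$ are linearly dependent. This is because $\eta$ and $\eta'$ have no zero components, and their span $n^\perp$ contains no $e_a$. The five corresponding points of $\mathbb{CP}^2$ therefore lie on a smooth conic,

$$
c_1x_2x_3+c_2x_3x_1+c_3x_1x_2=0,\qquad c_a\ne0 .
$$

Any two conics of this form are related by a diagonal matrix. The curve $z\mapsto(\bar\ell_1:\bar\ell_2:\bar\ell_3)$ is one of them. For a suitable $T$ we consequently have

$$
K_*=\sum_{k=1}^5\alpha_k\Lambda(\zeta_k),\qquad\alpha_k>0,\tag{5.3}
$$

where the $\zeta_k$ are points of the sphere and $\zeta_a=z_a$ for $a=1,2,3$.

*Smoothing.* The matrices $K[A]$ form a convex cone in the space of Hermitian matrices. The cone is open, because the nine functions $\Lambda_{ab}$ are linearly independent.

Suppose that $K_*$ is not in it. Then a nonzero linear functional is nonnegative on the cone and nonpositive at $K_*$. In other words, there is a Hermitian $N\ne0$ such that $f=\sum N_{ab}\Lambda_{ab}$ is nonnegative on the sphere and, by (5.3), vanishes at all five $\zeta_k$. Both $f$ and its gradient vanish at $z_a$, which gives

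$$
N_{aa}=0,\qquad\sum_{b\ne a}N_{ab}\,\ell_b'(z_a)=0 .
$$

The numbers $\ell_b'(z_a)$ here are real and nonzero. The equations for $a=1,2$ determine $N_{13}$ and $N_{23}$ from $N_{12}$. The equation for $a=3$ makes $\bar N_{12}$ a fixed real multiple of $N_{12}$. The solutions thus form a real space of dimension at most one.

One solution is $f=({\rm Im}\,z)^2/(1+|z|^2)^2$, so every solution is a multiple of it. All five points then lie on $\mathbb R\cup\{\infty\}$, and $K_*$ is real. But then $G=TK_*^{-1}T^\dagger$ has $b\sin\Phi=0$, a contradiction. This proves Result 4.

Without warping, the model has only six couplings and the three sides of a triangle. The resulting constraint can be stated exactly.

**Result 5.** *The unwarped sphere reproduces the pair (5.1) if and only if the Gram matrix determined by (5.2) satisfies*

$$
\boxed{\,R\equiv\frac{\det G}{2\,(1-|G_{12}|)(1-|G_{23}|)(1-|G_{31}|)}=1\,}\tag{5.4}
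$$

Necessity follows from the expressions for $|G_{ab}|$ and $\det G$ below (4.6). For the converse, put $t=|G_{12}|+|G_{23}|+|G_{31}|$. Using $\det G=1-\sum_{a<b}|G_{ab}|^2+2b\cos\Phi$, we find

$$
\det G-2\prod_{a<b}(1-|G_{ab}|)=4b\cos^2\frac\Phi2-(1-t)^2 .
$$

Let $s$ be a Hermitian matrix with unit diagonal and $s_{ab}^2=G_{ab}$. Its determinant is $1-t\pm2\sqrt b\cos(\Phi/2)$, and either sign can be obtained by a choice of square roots. If $R=1$, one choice gives $\det s=0$.

The principal $2\times2$ minors of $s$ are $1-|G_{ab}|>0$. So this $s$ is positive semidefinite of rank two, and is the Gram matrix of three unit spinors $\xi_a$. By (4.6) these specify brane positions with the required $G$.

The condition is far from automatic. For a hierarchical $Y_u$, the vector $w_1\propto(1,p,q)$ is close to the first column of $Y_d$. If the other two vectors are nearly parallel, then

$$
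R\simeq\Big(\sqrt{1+|p|^2+|q|^2}-|q|\Big)^{-2},
$$

which can take any positive value. In this limit $R=1$ means $|p|^2=2|q|$, or

$$
|V_{ub}|\simeq\frac{y_s^2|V_{us}|^2}{2y_b\,(y_d+y_s|V_{us}|^2)}\approx\frac{y_s}{4y_b}.\tag{5.5}
$$

This approximation is good only to about 25%. We use the exact form (5.4) below.

## 6. Comparison with the Measured Masses and Mixings

We take the running parameters at 1 TeV from [21], the same set that was fitted in [17]. In units of $10^{-5}$,

$$
y_u=0.615(14),\quad y_c=311(5),\quad y_t=86160(430),
$$
$$
y_d=1.35(2),\quad y_s=26.8(3),\quad y_b=1401(9).
$$

The mixing parameters are $\theta_{12}=0.22704(82)$, $\theta_{23}=0.04275(42)$, $\theta_{13}=0.00377(8)$ and $\delta=1.139(23)$.

No fit is needed, only the solution of a cubic. We give the intermediate values so that the arithmetic can be checked. In the same units, (5.1) gives

$$
Y_d=\begin{pmatrix}2.65936&5.67079-0.20462i&1.96571-4.78354i\\ 5.67079+0.20462i&28.0220&58.7210+0.0191i\\ 1.96571+4.78354i&58.7210-0.0191i&1398.469\end{pmatrix}.
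$$

For $\epsilon=(-,-,+)$ the characteristic equation of $Y_dY_u^{-1}$ is

$$
x^3+4.39804\,x^2+0.150254\,x-0.00307585=0 .
$$

Its roots are $-4.36344$, $-0.048986$ and $0.014390$, and the eigenvectors are

$$
\begin{aligned}
w_1&\propto(1,\ \ 2.15762+0.07758i,\ \ 0.82282+1.77927i),\\
w_2&\propto(-0.00155-0.00025i,\ \ 0.36137+0.06801i,\ \ 1),\\
w_3&\propto(-0.00004-0.00002i,\ \ 0.00957+0.00177i,\ \ 1).
\end{aligned}
$$

Equation (5.2) then gives $u_a=(-5.792,\,-2658,\,88512)$ and $d_a=(25.27,\,130.2,\,1273.7)$. As checks, their sums equal the traces of $Y_u$ and $Y_d$, and (4.4) returns the input value $J=3.21\times10^{-5}$.

The four sign choices give the following.

| $\epsilon$ | $\lvert G_{12}\rvert$ | $\lvert G_{31}\rvert$ | $\lvert G_{23}\rvert$ | $\Phi$ | $\det G$ | $R$ |
|---|---|---|---|---|---|---|
| $(-,-,+)$ | 0.7034 | 0.6378 | 0.94187 | 18.64° | 0.01210 | 0.97 |
| $(-,+,-)$ | 0.6888 | 0.6392 | 0.94047 | 19.66° | 0.01236 | 0.92 |
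| $(+,+,+)$ | 0.6795 | 0.6354 | 0.97457 | 12.82° | 0.00535 | 0.90 |
| $(+,-,-)$ | 0.6662 | 0.6327 | 0.97353 | 13.65° | 0.00562 | 0.87 |

The last three choices miss the sum rule by 8 to 13%. For the first, linearizing the eigenvalue problem gives

$$
d\ln R\simeq1.0\,d\ln\theta_{13}-1.1\,d\ln\theta_{12}-0.6\,d\delta+0.9\,d\ln y_d-2.0\,d\ln y_s+1.1\,d\ln y_b .
$$

The remaining four coefficients are smaller than 0.1 in magnitude. Treating the errors as uncorrelated, we obtain

$$
R=0.97\pm0.04 .\tag{6.1}
$$

Repeating the calculation at $\theta_{13}=0.00405$ gives $R=1.04$. By continuity and Result 5, there is an unwarped model that reproduces the other nine central values exactly, with $\theta_{13}$ between these two points. Interpolating, and propagating the errors of those nine inputs, the sum rule gives

$$
\theta_{13}=(3.89\pm0.12)\times10^{-3},\tag{6.2}
$$

against the measured $(3.77\pm0.08)\times10^{-3}$ at the same scale. The branes form a triangle with sides of about $66^\circ$, $74^\circ$ and $28^\circ$, and solid angle about $0.32$ sr.

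The sum rule should be imposed at the scale $1/r$, but it is nearly independent of scale. SM running multiplies $\theta_{13}$, $\theta_{23}$, $y_s/y_b$ and $y_t/y_c$ by a common factor, and leaves $\theta_{12}$, $\delta$, $y_d/y_s$ and $y_u/y_c$ essentially unchanged [22]. The factor is about 1.1 at the unification scale. Inserting this value changes $R$ from 0.97 to 0.96.

## 7. Conclusion

The six-dimensional Dirac algebra does not by itself violate CP, but the geometric origin of the CKM phase envisaged in [2] can be realized with flux and three branes. The flux gives three generations whose left- and right-handed members share their profiles, and this makes the mass determinant real. The handedness of the brane triangle supplies the weak phase through (4.5). With warping, all CP-violating quark data can be reproduced exactly. Without it, nine real parameters describe the ten observables within their errors, for one of four sign choices. Better determinations of $|V_{ub}|$, $\delta$ and the down-type mass ratios will test (5.4) more sharply.

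Several limitations remain. The hierarchy among the brane couplings is an input. We have not supplied dynamics to fix the brane positions or to produce the warp factors of Result 4, and we have not treated lepton masses or global anomalies.

We have also not computed threshold corrections at the compactification scale. By power counting, Kaluza-Klein gauge loops can pass a fraction of order $\alpha_s/4\pi$ of the third-generation couplings to the lighter quarks, which exceeds $y_u/y_t$. Such loops, and derivative operators on the branes, can modify the sum rule and induce $\bar\theta$. Result 2 is therefore a tree-level statement, and a full solution of the strong CP problem would require an ultraviolet completion that controls these effects.
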